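\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\def\e{\epsilon}
\def\R{\mathbb{R}}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The two-phase Stefan problem: A short proof of regularization near Lipschitz initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Choi and Kim on the regularization of the two-phase Stefan problem near an initial interface with small Lipschitz constant. After each phase is divided by its own initial slope, the solution stays close to a single moving plane, whatever the ratio of the two fluxes. We then prove an improvement of flatness which is uniform in this ratio. No earlier result on the regularity of free boundaries is used.
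\end{abstract}

\section{Introduction}

Let $u_0\geq -1$ be a continuous function on a large ball $\overline{B_R(0)}\subset\R^n$, equal to $-1$ on $\partial B_R(0)$. Suppose that $u_0$ is positive in a domain $\Omega_0\subset B_2(0)$ and negative outside $\overline{\Omega}_0$. We study the two-phase Stefan problem
$$
\left\{\begin{array}{lll}
u_t-\Delta u=0 &\hbox{ in }& \{u>0\}\cup\{u<0\},\\[4pt]
V=|Du^+|-|Du^-| &\hbox{ on }& \Gamma(u):=\partial\{u>0\},\\[4pt]
u(\cdot,0)=u_0,&&\\[4pt]
u=-1 &\hbox{ on }& \partial B_R(0).
\end{array}\right.\leqno (ST2)
$$
Here $u^\pm=\max(\pm u,0)$, and $V$ is the outward normal velocity of the positive phase. When $|\{u_0=0\}|=0$, as it will be here, (ST2) has a unique viscosity solution, and it coincides with the weak solution (\cite[Theorem 1.1]{kp}; see \cite{ce}, \cite{db} for continuity). Thus $u$ is continuous up to $t=0$ and, in the sense of distributions,
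\begin{equation}\label{weak}
\partial_t(u+\chi)=\Delta u,\qquad \mathbf 1_{\{u>0\}}\leq\chi\leq\mathbf 1_{\{u\geq0\}}.
\end{equation}

Choi and Kim \cite{ck2} showed that if $\Gamma_0:=\partial\Omega_0$ has a small Lipschitz constant, then the free boundary regularizes at once, on a space-time scale that can be read off from $u_0$. Their proof, the only one we know of, separates the regions where one flux dominates from those where the two are balanced. It relies on the one-phase theory of \cite{cjk1}, \cite{cjk2}, \cite{ck1}, on the Alt--Caffarelli--Friedman monotonicity formula, and on an adaptation of the iterations of Athanasopoulos, Caffarelli and Salsa \cite{acs1}, \cite{acs2}. Our purpose is to prove the same theorem from \eqref{weak} and classical facts about harmonic and caloric functions.

\vspace{5pt}

The hypotheses are those of \cite{ck2}.
\begin{itemize}
\item[(I-a)] Both $\Omega_0$ and $u_0$ are star-shaped about every point of a ball $B_{r_0}(0)\subset\Omega_0$.
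\end{itemize}
The resulting cone condition gives $h,L>0$ such that, for each $x_0\in\Gamma_0$, the set $\Omega_0\cap B_h(x_0)$ is the subgraph of an $L$-Lipschitz function in the direction $e_0:=x_0/|x_0|$.
\begin{itemize}
\item[(I-b)] $L<L_n$, where $L_n$ is a sufficiently small dimensional constant.
\item[(I-c)] $|\Delta u_0|\leq N_0$ in $B_R(0)\setminus\Gamma_0$.
\item[(I-d)] $|Du_0(x_0\pm se_0)|\geq c_0s^{\alpha-1}$ for $x_0\in\Gamma_0$ and $0<s<1/10$, where $\alpha\leq 7/6$.
\end{itemize}
As in \cite{ck2}, the constants $r_0$, $h$ and $c_0$ are regarded as fixed. For $x_0\in\Gamma_0$ and small $d>0$ put
$$
A^\pm:=\frac{u_0^\pm(x_0\mp de_0)}{d},\qquad R^\pm(x_0,d):=\frac{A^\pm}{A^\mp},\qquad
t(x_0,d):=\frac{d}{\max(A^+,A^-)}.
$$

\begin{theorem}[Main Theorem]\label{main}
Let $u$ solve (ST2) with data satisfying (I-a)--(I-d). There is $d_0>0$, depending only on $n$, $N_0$ and the fixed constants, with the following property. Let $x_0\in\Gamma_0$, $d\leq d_0$ and
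$$
Q:=B_{2d}(x_0)\times[t(x_0,d)/2,\,t(x_0,d)].
$$
Then in $Q$ the free boundary is a $C^1$ graph in the direction $e_0$, with Lipschitz constant at most $1$ in space and at most $2d/t(x_0,d)$ in time. It meets $B_d(x_0)\times\{t(x_0,d)/2\}$. In $Q$, the gradient of $u$ is continuous up to $\Gamma(u)$ from each side, $V=|Du^+|-|Du^-|$ at every point of $\Gamma(u)$, and
\begin{equation}\label{grad}
\tfrac{9}{10}A^\pm\leq|Du^\pm|\leq\tfrac{11}{10}A^\pm\quad\hbox{ in }Q\cap\overline{\{\pm u>0\}}.
\end{equation}
In particular, the following hold with $M=2$, each gradient being taken in its own phase.
\begin{itemize}
\item[(a)] If $R^+(x_0,d)\geq M$, then $|Du^+|\sim A^+$ in $Q$ and $V\sim A^+$ on $\Gamma(u)\cap Q$. If $R^-(x_0,d)\geq M$, then $|Du^-|\sim A^-$ and $-V\sim A^-$.
\item[(b)] If $R^+(x_0,d),R^-(x_0,d)\leq M$, then $|Du^\pm|\sim A^+\sim A^-$ in $Q$.
\end{itemize}
\end{theorem}

\begin{remark}
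This contains Theorem 1.2 of \cite{ck2}. The two-sided bound \eqref{grad} holds also for the weaker phase in case (a), however weak it is.
\end{remark}

The proof has two parts. Since $L$ is small, at every small scale $u_0^+/A^+-u_0^-/A^-$ is close to a linear function. We show first, with explicit barriers, that $u^+/A^+-u^-/A^-$ stays close to the translate of this function with speed $A^+-A^-$, until the time $t(x_0,d)$. We then show that such closeness improves at smaller scales. The reason why (a) and (b) need not be separated is that the linearized problem is governed by the \emph{sum} of the slopes. Their difference only translates the front.

The second part follows De Silva's scheme \cite{d} of a Harnack inequality followed by linearization. The use of time-dependent slopes, and the form of Proposition~\ref{improve}, come from the one-phase work of De Silva, Forcillo and Savin \cite{dfos}. Each phase is divided by its own slope in the elliptic paper \cite{dfes}. Our limit problem is the one found for Hele-Shaw flow by Chang-Lara and Guillen \cite{cg}. Ferrari, Giovagnoli and Jesus \cite{fgj} recently proved Harnack and $C^{1,\alpha}$ estimates for the linearized two-phase problem when both slopes are bounded below, which excludes a degenerating phase in case (a). Both \cite{dfos} and \cite{fgj} develop a Schauder theory for a linear problem with a small parameter. We avoid this by passing to the limit directly in \eqref{weak}, where weak convergence is enough. An energy inequality then gives all the regularity we need.

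\vspace{5pt}

The paper is arranged as follows. Section 2 contains the notation and two comparison lemmas. In section 3 we prove flatness up to the time $t(x_0,d)$, and in section 4 the improvement of flatness. Theorem~\ref{main} follows in section 5. Section 6 records the version without star-shapedness.

\section{Notation and preliminary lemmas}

\noindent$\bullet$ We write $x=(x',x_n)$ and $B_r=B_r(0)$. Balls in $\R^{n-1}$ are $B_r'$, and $B_r^+=B_r\cap\{x_n>0\}$. The hyperbolic cube is $K_r=(-r,r)^n\times(-r,0]$. We denote by $D'$ the gradient in the first $n-1$ variables, and by $\partial_n^\pm$ the one-sided normal derivatives on $\{x_n=0\}$. We take $n\geq2$. The argument is local, so $n=1$ is covered by adding a dummy variable.

\vspace{5pt}

\noindent$\bullet$ The constants $c$, $C$, $\gamma$, and those in $O(\cdot)$ and $\sim$, are positive and depend only on $n$, unless we say otherwise.

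\vspace{5pt}

\noindent$\bullet$ For $\lambda>0$, a solution of $(ST_\lambda)$ is a continuous function $u$, together with a function $\chi$ as in \eqref{weak}, such that in distributions
$$
\partial_t(\lambda u+\chi)=\Delta u.\leqno(ST_\lambda)
$$
Subsolutions and supersolutions are defined with $\leq$ and $\geq$. A function which is $C^{2,1}_{x,t}$ up to a $C^1$ interface from each side, with $\chi=1$ on one side and $\chi=0$ on the other, is a subsolution if $\lambda u_t\leq\Delta u$ on each side and $V\leq|Du^+|-|Du^-|$ on the interface. The reverse inequalities give a supersolution.

\vspace{5pt}

\noindent$\bullet$ If $u$ solves $(ST_\lambda)$, then $m^{-1}u(rx,r^2t/m)$ solves $(ST_{m\lambda})$. In particular
$$
u_r(x,t):=r^{-1}u(rx,rt)
$$
solves $(ST_{r\lambda})$. The function $-u(x',-x_n,t)$ solves $(ST_\lambda)$ as well, with the phases exchanged. This is what we mean by \emph{symmetry}.

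\vspace{5pt}

\noindent$\bullet$ Let $a_0^\pm>0$ be constants with $\max(a_0^+,a_0^-)=1$. No estimate will depend on the smaller of the two. \emph{Slopes} are $C^1$ functions $a^\pm(t)$ with $\frac12\leq a^\pm/a_0^\pm\leq2$. We put
$$
b(t):=\int_0^t(a^+-a^-),\qquad E_0:=\lambda+\lambda\max_\pm\sup_t|(\log a^\pm)'|,
$$
so that $|b'|\leq2$. Given slopes and a unit vector $\nu$, the \emph{deviation} of $u$ is
\begin{equation}\label{dev}
w(y,t):=\frac{u^+(x,t)}{a^+(t)}-\frac{u^-(x,t)}{a^-(t)}-y\cdot\nu,\qquad y=x+b(t)\nu.
\end{equation}
When we consider $w$ on a set, it is understood that $u$ solves $(ST_\lambda)$ on the corresponding set of $(x,t)$.

\vspace{5pt}

We use freely the maximum principle, the Harnack inequality, and the interior and flat-boundary derivative estimates for the Laplace and heat equations (see \cite{li}). We also need the following classical estimate.

\begin{lemma}[\cite{jk}, section 4]\label{carleson}
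Let $f$ be $1$-Lipschitz with $f(0)=0$. Let $v\geq0$ be harmonic in $B_{4r}\cap\{x_n>f(x')\}$ and vanish continuously on the graph of $f$. Then
$$
v(x)\leq C\Big(\frac{x_n-f(x')}{r}\Big)^{\gamma}v(re_n)\quad\hbox{ in }B_r\cap\{x_n>f(x')\}.
$$
\end{lemma}

The next lemma is also classical. We include the usual duality argument (compare \cite{f}).

\begin{lemma}{\bf (Comparison)}\label{cp}
Let $u_1$ and $u_2$ be a subsolution and a supersolution of $(ST_\lambda)$ in a ball or cube, possibly translating continuously, over a bounded time interval. Suppose that they are continuous on the closure and that $u_1<u_2$ on the parabolic boundary. Then $u_1\leq u_2$, and $\chi_1\leq\chi_2$ almost everywhere.
\end{lemma}

\begin{proof}
Put $v=u_1-u_2$ and $H=\lambda v+\chi_1-\chi_2$. Then $H_t\leq\Delta v$, and $v=kH$ with $0\leq k\leq1/\lambda$. We must show that $H\leq0$. By using short overlapping time intervals, it is enough to do so in a fixed smooth cylinder, given that $H\leq0$ in a neighborhood of its parabolic boundary.

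Fix a test function $F\geq0$. In this proof $C$ is any constant independent of $j$. Choose smooth $k_j\geq1/j$ with $\|k_j-k\|_{L^2}\leq C/j$, and solve $\zeta_t+k_j\Delta\zeta=-F$ with zero lateral and final data. Then $0\leq\zeta\leq C$, and multiplication by $\Delta\zeta$ gives $\iint k_j(\Delta\zeta)^2\leq-\iint\zeta\Delta F\leq C$. Test the mollified inequality $H_t\leq\Delta v$ with $\zeta$. The boundary terms have a favorable sign, so $\iint H(\zeta_t+k\Delta\zeta)\geq0$. Hence
$$
\iint HF\leq\iint H(k-k_j)\Delta\zeta\leq Cj^{-1/2}\to0.\qedhere
$$
\end{proof}

As a consequence, $w$ can be compared with subsolutions of a linear problem, up to a quadratic error. The barrier in the proof is built by a hodograph transform, as in \cite{dfos}.

\begin{lemma}{\bf (Linearized comparison)}\label{lin}
Let $\nu=e_n$, let $I$ be a compact interval of length at most $1$, and let $E_0\leq E\leq c$ with $c$ small. Let $\varphi$ be continuous on $[-1,1]^{n-1}\times[-\frac32,\frac32]\times I$ and of class $C^{2,1}_{y,t}$ on each of the halves $\{\pm y_n\geq0\}$. Suppose that $|\varphi|+|D\varphi|+|D^2\varphi|\leq\sqrt E$ and
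\begin{equation}\label{linear}
\lambda\varphi_t-\Delta\varphi\leq E\ \hbox{ for }y_n\neq0,\qquad
\varphi_t\leq a^+\partial_n^+\varphi-a^-\partial_n^-\varphi\ \hbox{ for }y_n=0.
\end{equation}
If $\varphi\leq w+E$ on the parabolic boundary of $[-1,1]^n\times I$, then $\varphi\leq w+CE$ in $[-1,1]^n\times I$. The same holds with $-w$ in place of $w$.
\end{lemma}

\begin{proof}
Let $\psi=\varphi-JE(4-y_n^2+t-\min I)$, with $J$ large and $c\leq J^{-2}$. Then $\psi$, $D\psi$ and $D^2\psi$ are $O(\sqrt E)$. Here and below, $O(\cdot)$ is independent of $J$. Define $\Psi$ on $[-1,1]^n\times I$, and then $\underline u$, by
$$
\Psi=y_n+\psi(y',\Psi,t),\qquad \underline u(x,t)=a^+(t)\Psi^+(y,t)-a^-(t)\Psi^-(y,t).
$$
Then $\Psi=y_n+\psi(y,t)+O(E)$. With the derivatives of $\psi$ evaluated at $(y',\Psi,t)$,
$$
(D\Psi,\Psi_t)=\frac{(D'\psi,1,\psi_t)}{1-\psi_n},\qquad
(1-\psi_n)\Delta\Psi=\sum_{i<n}(\psi_{ii}+2\psi_{in}\Psi_i)+\psi_{nn}|D\Psi|^2=\Delta\psi+O(E).
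$$
The terms containing $\lambda b'$ and $\lambda(\log a^\pm)'$ are $O(E)$. So in $\{\pm\Psi>0\}$ we have
$$
\frac{1-\psi_n}{a^\pm}(\lambda\underline u_t-\Delta\underline u)=\lambda\psi_t-\Delta\psi+O(E)\leq-2JE+O(E).
$$
On $\{\Psi=0\}$ put $S=(1+|D'\psi|^2)^{1/2}$. There $V=(\psi_t+b')/S$ and $|D\underline u^\pm|=a^\pm S/(1-\partial_n^\pm\psi)$. Since $b'=a^+-a^-$,
$$
S\big(V-|D\underline u^+|+|D\underline u^-|\big)=\psi_t-a^+\partial_n^+\psi+a^-\partial_n^-\psi+O(E)\leq-JE+O(E).
$$
Thus for a large dimensional $J$ the function $\underline u$ is a subsolution, and $\Psi<y_n+w$ on the parabolic boundary. Lemma~\ref{cp} gives $\Psi\leq y_n+w$, which is the claim. The statement for $-w$ follows by symmetry.
\end{proof}

\section{Properties of solutions near the initial data}

We first extract what we need from (I-a)--(I-d). By the maximum principle, $|u|\leq M_0:=1+2N_0$. Let $x\notin\Gamma_0$ be near $x_0$ and put $r={\rm dist}(x,\Gamma_0)$. The ray from the origin through $x$ crosses $\Gamma_0$ near $x_0$, at distance at least $r$ from $x$. Since $u_0$ has one sign in $B_r(x)$, (I-d), the gradient estimate and the Harnack inequality give
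$$
c_0r^{1/6}\leq|Du_0(x)|\leq C\big(|u_0(x)|/r+N_0r\big).
$$
Hence $|u_0(x)|\geq cc_0r^{7/6}$ for small $r$. Now choose coordinates with $x_0=0$ and $e_n=-e_0$, and decrease $h$. There are $c_1>0$ and an $L$-Lipschitz function $f$ with $f(0)=0$ such that, with $\ell(x):=x_n-f(x')$,
\begin{equation}\label{local}
\left\{\begin{array}{l}
u\hbox{ solves \eqref{weak} and }|u|\leq M_0\hbox{ in }B_h\times[0,1],\\[3pt]
u_0\hbox{ has the sign of }\ell\hbox{ and }|u_0|\geq c_1|\ell|^{7/6}\hbox{ in }B_h,\\[3pt]
|\Delta u_0|\leq N_0\hbox{ in }B_h\cap\{\ell\neq0\}.
\end{array}\right.
\end{equation}
Nothing else about $u$ will be used. We call $n,h,c_1,N_0,M_0$ \emph{the data}. For $\xi\in\Gamma_0\cap B_{h/2}$ let $A^\pm(\xi,s):=|u_0(\xi\pm se_n)|/s$, so that $A^\pm=A^\pm(0,d)$. The first lemma is of a type familiar for harmonic functions in flat domains (compare \cite{kt}).

\begin{lemma}{\bf (Flatness at $t=0$)}\label{flat0}
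For each $\delta>0$ there is $\tau=\tau(n,\delta)>0$ such that, if $L$, $s/h$ and $N_0s^{5/6}/c_1$ are at most $\tau$, then
$$
\Big|\frac{u_0^\pm(\xi+sx)}{sA^\pm(\xi,s)}-x_n^\pm\Big|\leq\delta\quad\hbox{ for }|x|\leq1/\delta,\ \ \xi\in\Gamma_0\cap B_{h/2}.
$$
\end{lemma}

\begin{proof}
By symmetry, consider $v(x)=u_0^+(\xi+sx)/(sA^+(\xi,s))$ along a sequence with $\tau\to0$. We have $v\geq0$ and $v(e_n)=1$. Moreover $v$ vanishes below a $\tau$-Lipschitz graph through the origin, and $|\Delta v|\leq\tau$ above it. In the part of any fixed ball above the graph, $v$ therefore differs by $o(1)$ from the harmonic function with the same boundary values. By Lemma~\ref{carleson} and interior estimates, a subsequence converges locally uniformly in $\R^n$. The limit is nonnegative, is harmonic in $\{x_n>0\}$, vanishes elsewhere, and equals $1$ at $e_n$. Hence it is $x_n^+$.
\end{proof}

Apply the lemma with $\delta=10^{-3}$, and assume $L\leq10^{-3}$. We obtain $s_0\leq h/2$, depending on the data, such that
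\begin{equation}\label{chain}
2^{-1/20}\leq\frac{A^\pm(\bar\xi,\bar s)}{A^\pm(\xi,s)}\leq2^{1/20}\quad\hbox{ if }|\bar\xi-\xi|\leq s\hbox{ and }s/2\leq\bar s\leq s\leq s_0.
\end{equation}
Consequently $C_*^{-1}d^{1/20}\leq A^\pm\leq C_*d^{-1/20}$, where $C_*$ depends on the data.

\vspace{5pt}

We now rescale. Put
$$
\lambda:=d\max(A^+,A^-),\qquad a_0^\pm:=\frac{dA^\pm}{\lambda},\qquad V_0:=a_0^+-a_0^-\in(-1,1),\qquad\Lambda:=\frac{s_0}{10d}.
$$
\emph{In the rest of this section and in section 5, $u$ denotes $\lambda^{-1}u(dx,t(x_0,d)t)$}, and $f$, $\ell$ are rescaled accordingly. This function solves $(ST_\lambda)$. Let
$$
U:=u^+/a_0^+-u^-/a_0^-,\qquad U_0:=U(\cdot,0).
$$
Then $|\Delta U_0|\leq C_*N_0d^{19/20}$ off $\Gamma_0$, and $|U|\leq C_*M_0d^{-21/20}$. Let $\eta$ be $d^{19/20}$ times a large constant depending on the data. As $d\to0$ we have $\lambda,\eta\to0$, while $\lambda^{5/6}\geq C_*^{-5/6}d^{7/8}$. So for small $d$, in $B_{2\Lambda}\times[0,1]$,
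\begin{equation}\label{sizes}
|\Delta U_0|\leq\eta\ \hbox{ off }\Gamma_0,\qquad |U-U_0|\leq\eta\Lambda^2,\qquad\eta\leq\Lambda^{-1/2},\qquad\eta\leq\frac{\lambda^{5/6}}{300n}.
\end{equation}
We also have, with a dimensional constant,
\begin{equation}\label{growth}
|U_0(x)|\leq C(1+|x|)^{1/10}(1+|\ell(x)|)\quad\hbox{ in }B_{2\Lambda}.
\end{equation}
Indeed, let $\xi=(x',f(x'))$, $s=\max(1,|\ell(x)|)$ and $S=2(1+|x|)$. Follow \eqref{chain} along $(0,1)\to(0,S)\to(\xi,S)\to(\xi,s)$, which takes at most $2\log_2S+3$ steps, and then apply Lemma~\ref{flat0} at $(\xi,s)$.

\begin{lemma}{\bf (Distance from the initial data)}\label{rough}
If $L$ is smaller than a dimensional constant and $d$ is small, then
$$
|U-U_0|\leq C(1+|x|)^{1/3}+\eta|x|^2\quad\hbox{ in }B_{2\Lambda}\times[0,1].
$$
\end{lemma}

\begin{proof}
1. For $N\geq1$ write $\langle x\rangle=(N^2+|x|^2)^{1/2}$, and consider the inequality
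\begin{equation}\label{PN}
|U-U_0|\leq m_N(x):=N^{2/3}\langle x\rangle^{1/3}+\eta|x|^2\quad\hbox{ in }B_{2\Lambda}\times[0,1].
\end{equation}
By \eqref{sizes} it holds for $N=\Lambda^{3/2}$, and it holds for every $N$ where $|x|\geq\Lambda$. It suffices to show that \eqref{PN} for $N$ implies \eqref{PN} for $N/2$ whenever $N_1\leq N\leq\Lambda^{3/2}$, with $N_1$ dimensional. Note that $m_{N/2}\geq\frac12N^{2/3}\langle x\rangle^{1/3}+\eta|x|^2$.

Fix a small dimensional $\theta>0$ and let $L\leq\theta$. For $|x|\leq\Lambda$ put $m=m_N(x)$ and $s=s(x)=m^{3/5}$. We have
$$
\max(N,\langle x\rangle^{1/3})\leq m\leq3\min(\langle x\rangle,\Lambda)^{3/2}.
$$
So if $N_1$ is large in terms of $\theta$,
\begin{equation}\label{scales}
4s\leq\min(\langle x\rangle,\Lambda),\qquad m\leq\theta^2s^2,\qquad\langle x\rangle^{1/10}s\leq\theta^2m,\qquad\eta s^2\leq\theta m.
\end{equation}
In particular $m_N\leq3m$ in $B_{4s}(x)$.

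\vspace{5pt}

2. We claim that, for $|x|\leq\Lambda$,
\begin{equation}\label{strip}
\begin{array}{ll}
|U(x,t)|\leq C\theta m\ \hbox{ for }0\leq t\leq1&\hbox{ if }|\ell(x)|\leq4\theta s,\\[3pt]
\lambda U_t=\Delta U\ \hbox{ near }\{x\}\times(0,1)&\hbox{ if }|\ell(x)|>4\theta s.
\end{array}
\end{equation}
Suppose that $\ell(x)\leq4\theta s$. By \eqref{growth} and \eqref{scales}, $U_0\leq\theta m$ in $B_{4s}(x)$. By \eqref{PN}, $U\leq4m$ in $B_{4s}(x)\times[0,1]$. Let
$$
\xi=x-(1+5\theta)se_n\ \hbox{ if }|\ell(x)|\leq4\theta s,\qquad\xi=x-(1-3\theta)se_n\ \hbox{ if }\ell(x)<-4\theta s.
$$
In both cases $\ell(\xi)\leq-(1+\theta)s$, so $U_0<0$ on $\overline{B_s(\xi)}$. In $B_{2s}(\xi)\times[0,1]$ define
$$
\overline u=8ma_0^+\psi^+,\qquad\overline\chi=\mathbf 1_{\{\psi>0\}},\qquad\psi(z,t)=1+\theta(1+t)-\frac{s^n}{|z-\xi|^n}.
$$
We have $\psi_t>0>\Delta\psi$ for $z\neq\xi$. On $\{\psi=0\}$, \eqref{scales} gives $8m|D\psi|^2\leq Cm/s^2\leq\theta=\psi_t$. So $\overline u$ is a supersolution. Since $\psi>1/2$ on $\partial B_{2s}(\xi)$ and $\psi\geq\theta$ outside $B_s(\xi)$, we have $u<\overline u$ on the parabolic boundary. By Lemma~\ref{cp}, $U\leq8m\psi^+$ and $\chi\leq\overline\chi$.

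In the first case $\psi(x,t)\leq C\theta$, so $U(x,t)\leq C\theta m$. In the second case $\psi<0$ near $\{x\}\times[0,1]$, so there $\chi=0$, $U=u/a_0^-$ and $\lambda U_t=\Delta U$. The rest of \eqref{strip} follows by symmetry.

\vspace{5pt}

3. In the strip $\{|\ell|\leq4\theta s\}$ we now have $|U-U_0|\leq C\theta m_N\leq m_{N/2}$. By symmetry it remains to treat $\Sigma=B_\Lambda\cap\{\ell>4\theta s\}$. Let $p=x_n+\langle x\rangle/(10n)$. In $\overline\Sigma$ we have $x_n\geq-L|x|$, so $\langle x\rangle/(20n)\leq p\leq2\langle x\rangle$. Also $|Dp|\geq9/10$ and $p\Delta p\leq1/5$. Therefore
$$
\Delta p^{1/3}=\tfrac13p^{-5/3}\big(p\Delta p-\tfrac23|Dp|^2\big)\leq-\tfrac1{10}p^{-5/3}.
$$
The function $\Phi=\frac1{10}(1+t)N^{2/3}p^{1/3}+\eta|x|^2$ satisfies $cm_N\leq\Phi\leq m_{N/2}$. By Young's inequality and \eqref{sizes},
$$
\lambda\Phi_t-\Delta\Phi\geq\tfrac1{100}\big(\lambda p^{1/3}+p^{-5/3}\big)-2n\eta\geq\tfrac1{100}\lambda^{5/6}-2n\eta\geq\eta.
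$$
On the other hand $|(\lambda\partial_t-\Delta)(U-U_0)|\leq\eta$ in $\Sigma\times(0,1)$. If $\theta$ is small, then $|U-U_0|\leq\Phi$ on the parabolic boundary, by \eqref{strip} on the edge of the strip and by \eqref{sizes} on $\partial B_\Lambda$. The maximum principle gives $|U-U_0|\leq\Phi\leq m_{N/2}$.
\end{proof}

Seen from a large scale, the error in Lemma~\ref{rough} is small, and Lemma~\ref{lin} squares it.

\begin{proposition}{\bf (Flatness up to the time $t(x_0,d)$)}\label{flat}
Let $\e>0$. If $L$ is small in terms of $n$ and $\e$, and $d$ is small in terms of $\e$ and the data, then $\lambda\leq\e^2$ and
$$
|U(x,t)-x_n-V_0t|\leq\e\quad\hbox{ in }B_{10}\times[0,1].
$$
\end{proposition}

\begin{proof}
Fix a large $N$. For small $L$ and $d$ we have $\lambda,\eta\leq N^{-3}$, and $|U_0-x_n|\leq1/N$ in $B_{2nN}$ by Lemma~\ref{flat0}. Let $w$ be the deviation of $u_N$, with the constant slopes $a_0^\pm$ and $\nu=e_n$. By Lemma~\ref{rough},
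$$
|w|\leq C_1N^{-2/3}\ \hbox{ in }[-1,1]^n\times[0,1/N],\qquad|w(\cdot,0)|\leq N^{-2},
$$
with $C_1$ dimensional. Since $a_0^++a_0^-\leq2$, the function
$$
\varphi=-C_1N^{-2/3}\big(|y'|^2+n|y_n|-(n-1)y_n^2+2nt\big)
$$
satisfies \eqref{linear}. It is nonpositive on the cube, and at most $-C_1N^{-2/3}$ on its faces. Lemma~\ref{lin}, with $E=CN^{-4/3}$, gives $|w|\leq|\varphi|+CN^{-4/3}$. This is at most $CN^{-4/3}$ for $|y|\leq11/N$. Scaling back, $|U-x_n-V_0t|\leq CN^{-1/3}$ in $B_{10}\times[0,1]$. It remains to choose $N$ large in terms of $\e$.
\end{proof}

\section{Improvement of flatness for any ratio of the fluxes}

In this section $u$ is an arbitrary solution of $(ST_\lambda)$. We call it \emph{$\e$-flat}, with direction $\nu$ and slopes $a^\pm$, if
$$
u(0,0)=0,\qquad\lambda\leq\e^2,\qquad\lambda|(\log a^\pm)'|\leq\e\ \hbox{ on }[-1,0],\qquad|w|\leq\e\ \hbox{ in }\overline B_1\times[-1,0].
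$$
Our goal is the following.

\begin{proposition}{\bf (Improvement of flatness)}\label{improve}
There are dimensional constants $\e_0,\rho\in(0,1)$ and $C_2$ with the following property. Let $u$ be $\e$-flat, with $\e\leq\e_0$ and $|\log(a^\pm/a_0^\pm)|\leq\e_0$. Then $u_\rho$ is $\e/2$-flat with a direction $\tilde\nu$ and slopes $\tilde a^\pm(\rho t)$ such that
$$
|\tilde\nu-\nu|+|\log(\tilde a^\pm/a^\pm)|\leq C_2\e\quad\hbox{ on }[-\rho,0].
$$
\end{proposition}

We may take $\nu=e_n$. The proof needs two lemmas. In the first, all the gain comes from the stronger phase.

\begin{lemma}{\bf (Harnack inequality)}\label{harnack}
There is a dimensional $\mu\in(0,1)$ such that, if $|w|\leq\e$ in $K_2$ and $E:=\e^2+E_0\leq c$, then
$$
\osc_{K_{1/2}}w\leq(1-\mu)\osc_{K_2}w+CE.
$$
\end{lemma}

\begin{proof}
1. By symmetry we may assume $a_0^+=1$, so that $a^+\geq1/2$. Let $v$ be either $w-\inf_{K_2}w$ or $\sup_{K_2}w-w$. In $K_2\cap\{y_n>1/2\}$ we have $u>0$, and hence $\lambda(v_t+b'v_n)-\Delta v=O(E)$. The parabolic Harnack inequality in the time variable $t/\lambda$ gives
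\begin{equation}\label{ph}
v(e_n,t-\lambda s)\leq C\big(v(y',1,t)+E\big)\quad\hbox{ for }1\leq s\leq2,\ \ y'\in[-1,1]^{n-1},\ \ -1\leq t\leq0.
\end{equation}
Fix a continuous cutoff $0\leq\zeta\leq1$, not identically zero and supported in $[-1,-2/3]$. Put $\theta(t)=\zeta(t)v(e_n,t)$, extended by zero.

\vspace{5pt}

2. Let $\omega(y')=\prod_{i<n}\cos(\pi y_i/2)$, so that $\Delta\omega=-m^2\omega$ with $m=\pi\sqrt{n-1}/2$. The function
$$
G(r,s)=e^{-m^2s}s^{-1/2}\big(e^{-(r-2)^2/4s}-e^{-(r+2)^2/4s}\big)
$$
is smooth and nonnegative on $[0,\frac32]\times[0,1]$ and solves $G_s=G_{rr}-m^2G$. It vanishes for $r=0$ and for $s=0$, and $G_r(0,s)>0$ for $s>0$. Define
$$
g(r,t)=\int_0^1G(r,s)\,\theta(t-\lambda-\lambda s)\,ds\ \hbox{ for }r\geq0,\qquad g=0\ \hbox{ for }r\leq0.
$$
Integration by parts in $s$ shows that, for $r>0$,
$$
\lambda g_t-g_{rr}+m^2g=-G(r,1)\,\theta(t-2\lambda)\leq0.
$$
Let $\sigma\geq0$ solve $\sigma'+4m(\coth m)\sigma=\frac12g_r(0+,t)$ with $\sigma(-1)=0$, and set
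$$
\varphi(y,t)=c_2\,\omega(y')\Big(g(y_n,t)+\sigma(t)\frac{\sinh(m(1-|y_n|))}{\sinh m}\Big).
$$
Then $\varphi$, $D\varphi$, $D^2\varphi$ and $\sigma'$ are $O(\e)$. Off $\{y_n=0\}$ the term containing $\sigma$ is harmonic, so $\lambda\varphi_t-\Delta\varphi\leq C\lambda|\sigma'|\leq E$. The second inequality of \eqref{linear} holds because $a^+\geq1/2$ and $a^++a^-\leq4$.

On the parabolic boundary of $K_1$, $\varphi$ vanishes except on the face $\{y_n=1\}$. There $\varphi\leq v+E$ by \eqref{ph}, if $c_2$ is a small dimensional constant. Since $v$ differs from $\pm w$ by a constant of size at most $\e$, Lemma~\ref{lin} (with $CE$ for $E$) yields $\varphi\leq v+CE$ in $K_1$.

\vspace{5pt}

3. For $t\geq-1/2$ we have $\sigma(t)\geq c\int_{-1}^{-1/2}g_r(0+,\tau)\,d\tau\geq c\int\theta$, because $2\lambda\leq1/6$. Hence
$$
\inf_{K_{1/2}}v\geq c\int\zeta(t)v(e_n,t)\,dt-CE.
$$
The two choices of $v$ add up to $\osc_{K_2}w$. Adding the two inequalities proves the lemma.
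\end{proof}

\begin{lemma}{\bf (The limit problem)}\label{limit}
Let $1\leq\kappa\leq2$, and let $\phi$ be continuous on $B'_{1/2}\times[-\frac12,0]$. Let $Z$ be measurable on $B_{1/2}^+\times(-\frac12,0)$, with $|Z|\leq2$ and $|Z-\kappa\phi|\leq Cy_n^\gamma$. Suppose that
\begin{equation}\label{limeq}
\iint_{\{y_n>0\}}Z\Delta\zeta+\iint_{\{y_n=0\}}\phi\,\zeta_t=0
\end{equation}
for all $\zeta\in C_c^\infty(B_{1/2}\times(-\frac12,0))$ which are even in $y_n$. Then for $-\frac14\leq t\leq0$ and $0<\rho\leq\frac18$,
$$
\|\phi(\cdot,t)\|_{C^5(B'_{1/4})}\leq C,\qquad|D'\phi(0,t)-D'\phi(0,0)|\leq C|t|,
$$
$$
\Big|\phi(0,t)-\phi(0,0)-\int_0^tZ_n(\rho e_n,\tau)\,d\tau\Big|\leq C\rho|t|.
$$
\end{lemma}

\begin{proof}
By \eqref{limeq}, $Z(\cdot,t)$ is harmonic for almost every $t$. It is enough to prove the estimates after mollifying in $(y',t)$, using only earlier times. Then $Z$ is smooth up to $\{y_n=0\}$, where $Z=\kappa\phi$ and, by \eqref{limeq}, $\phi_t=Z_n$. Let $\xi=\xi_1(y)\xi_2(t)$ be a cutoff vanishing near $\partial B_{1/2}$ and near $t=-\frac12$. Multiplying $\Delta Z=0$ by $Z\xi^2$ gives
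$$
\frac1{2\kappa}\frac d{dt}\int_{\{y_n=0\}}Z^2\xi^2+\int_{\{y_n>0\}}|D(Z\xi)|^2=\int_{\{y_n>0\}}Z^2|D\xi|^2+\frac1\kappa\int_{\{y_n=0\}}Z^2\xi\xi_t.
$$
By the trace inequality the last term is at most $C\|Z\xi_1\|_{L^2}\|D(Z\xi)\|_{L^2}$. So the space-time $L^2$ norm of $Z$ controls, in a smaller cylinder, both that of $DZ$ and $\sup_t\|\phi(\cdot,t)\|_{L^2}$.

The $y'$-derivatives of $Z$ solve the same problem. By iteration and Sobolev embedding, each $y'$-derivative of $\phi$ is bounded by a constant in $B'_{1/3}\times[-\frac14,0]$. Boundary estimates for harmonic functions now give $|D^2Z|\leq C$ in $B_{1/4}^+\times[-\frac14,0]$. Since $\phi_t=Z_n$, the last two inequalities follow.
\end{proof}

\noindent{\it Proof of Proposition~\ref{improve}.}
The constants $C$ below do not depend on $\rho\leq1/20$ or on $C_2$, which are fixed in terms of them at the end. If no $\e_0$ works, there is a sequence of counterexamples with $\e_0\to0$. We omit the index, pass to subsequences freely, and write $o(1)$ for quantities tending to zero uniformly. We may assume that $a^\pm$ converge uniformly to constants $\bar a^\pm\geq0$. One of these may vanish, but $\kappa:=\bar a^++\bar a^-\in[1,2]$. Let $z=w/\e$, and let $\bar z$ be its weak-$*$ limit in $L^\infty$.

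\vspace{5pt}

1. \emph{Compactness at the interface.} Let $X=(y',0,t)$ with $|y'|\leq\frac12$ and $-\frac12\leq t\leq0$. For $\sqrt\e\leq r\leq c$ apply Lemma~\ref{harnack} at scale $r$ around $X$. The rescaled deviation is at most $\e/r$, and $E\leq\e^2/r^2+r\lambda+r^2\e$. Hence
$$
\osc_{X+K_{r/2}}z\leq(1-\mu)\osc_{X+K_{2r}}z+Cr.
$$
By iteration, $\osc_{X+K_r}z\leq Cr^\gamma$ for these $r$. By the Arzel\`a--Ascoli argument there is a continuous $\phi$ with
\begin{equation}\label{trace}
|z(y,t)-\phi(y',t)|\leq C|y_n|^\gamma+o(1)\quad\hbox{ in }B_{1/2}\times[-\tfrac12,0].
\end{equation}
Since $u(0,0)=0$, we have $\phi(0,0)=0$.

\vspace{5pt}

2. \emph{The limit equation.} In the variables $(y,t)$ we have $(\partial_t+b'\partial_n)(\lambda u+\chi)=\Delta u$. The functions $P=a^+y_n^+-a^-y_n^-$ and $H=\mathbf 1_{\{y_n>0\}}$ satisfy $(\partial_t+b'\partial_n)H=\Delta P$. Therefore
$$
(\partial_t+b'\partial_n)\Big(\frac{\lambda u}\e+\frac{\chi-H}\e\Big)=\Delta\frac{u-P}\e.
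$$
Here $\lambda u/\e\to0$. The quotient $(u-P)/\e$ is bounded by $2$ and equals $a^\pm z$ where $\pm y_n>\e$. By \eqref{trace}, $\chi$ changes from $0$ to $1$ within distance $o(\e)$ of the surface $y_n=-\e\phi(y',t)$. So $(\chi-H)/\e$ converges to the measure with density $\phi$ on $\{y_n=0\}$.

Test with a function $\zeta$ even in $y_n$. The term with $b'$ disappears in the limit, since $\zeta_n=0$ on $\{y_n=0\}$. We obtain \eqref{limeq} for
$$
Z(y,t):=\bar a^+\bar z(y',y_n,t)+\bar a^-\bar z(y',-y_n,t).
$$
By \eqref{trace}, Lemma~\ref{limit} applies. Put $q=D'\phi(0,0)$.

\vspace{5pt}

3. \emph{Regularity at each time.} Take any sequence of times $t_1\in[-\rho,0]$, with $t_1\to t_*$. In $(B_{1/4}\cap\{\pm y_n>2\e\})\times[-1,0]$ the function
$$
\hat z(y,s)=\frac1\e\Big(\frac{u(y-b(t_1)e_n,\,t_1+\lambda s)}{a^\pm(t_1)}-y_n\Big)
$$
solves $\hat z_s=\Delta\hat z$, and $\hat z(\cdot,0)=z(\cdot,t_1)$. During a time $\lambda$, $b$ changes by at most $2\e^2$ and $\log a^\pm$ by at most $\e$. So \eqref{trace} gives $|\hat z-\phi(y',t_*)|\leq C|y_n|^\gamma+o(1)$. Any limit of $\hat z$ is thus a bounded caloric function in a half cylinder, with the time-independent $C^5$ boundary values $\phi(\cdot,t_*)$. At $s=0$ its $C^3$ norm in the half ball of radius $1/8$ is at most $C$.

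Along a subsequence, $z(\cdot,t_1)$ converges to these limits in $C^3_{loc}$ away from $\{y_n=0\}$, and uniformly in $B_{1/8}$ by \eqref{trace}. The times $t_1$ were arbitrary. So, far enough along the sequence, for all $t\in[-\rho,0]$,
\begin{equation}\label{C3}
|Dz|+|D^2z|+|D^3z|\leq C\quad\hbox{ in }B_{\rho/2}(\pm\rho e_n).
\end{equation}
Put $\theta^\pm(t)=z_n(\pm\rho e_n,t)$. Taylor's formula for the limits and Lemma~\ref{limit} give
\begin{equation}\label{taylor}
z(y,t)=\phi(0,t)+q\cdot y'+\theta^\pm(t)y_n+O(\rho^2)+o(1)
\end{equation}
for $|y|\leq2\rho$, $\pm y_n\geq0$ and $-\rho\leq t\leq0$.

\vspace{5pt}

4. \emph{The new slopes and direction.} Define
$$
\tilde a^\pm(t):=u_n\big((\pm\rho-b(t))e_n,t\big)=a^\pm(t)\big(1+\e\theta^\pm(t)\big),\qquad\tilde\nu:=\frac{(\e q,1)}{|(\e q,1)|}.
$$
Then $|\tilde\nu-e_n|+|\log(\tilde a^\pm/a^\pm)|\leq C\e$. Since $\lambda(\tilde a^\pm)'=\Delta u_n-\lambda b'u_{nn}$, \eqref{C3} gives $\lambda|(\log\tilde a^\pm)'|\leq C\e$. Also by \eqref{C3}, $\int_0^tz\,d\tau$ converges to $\int_0^t\bar z\,d\tau$ in $C^1$ near $\pm\rho e_n$, uniformly in $t$. Hence $\tilde b(t)=\int_0^t(\tilde a^+-\tilde a^-)$ satisfies
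\begin{equation}\label{btilde}
\frac{\tilde b-b}\e=\int_0^t(a^+\theta^+-a^-\theta^-)\,d\tau=\int_0^tZ_n(\rho e_n,\tau)\,d\tau+o(1)=\phi(0,t)+O(\rho^2)+o(1).
\end{equation}

Now let $-\rho\leq t\leq0$ and $|x+\tilde b(t)\tilde\nu|\leq\rho$. Then $y=x+b(t)e_n$ lies in $B_{2\rho}$. The signs of $u$ and $y_n$ can differ only where $|y_n|\leq\e$. So, taking the sign of $y_n$ in $\theta^\pm$ and using \eqref{taylor} and \eqref{btilde},
$$
\frac{u^+}{\tilde a^+}-\frac{u^-}{\tilde a^-}=y_n+\e(z-\theta^\pm y_n)+O(\e^2)=x\cdot\tilde\nu+\tilde b(t)+\e\big(O(\rho^2)+o(1)\big).
$$
Thus the deviation of $u_\rho$ is at most $(C\rho+o(1))\e$ in $\overline B_1\times[-1,0]$. Its parameter is $\rho\lambda\leq(\e/2)^2$, and its slopes satisfy $\rho\lambda|\frac{d}{dt}\log\tilde a^\pm(\rho t)|\leq C\rho^2\e$. If $C\rho\leq1/4$ and $C_2\geq C$, the conclusion of the proposition holds far enough along the sequence. This is a contradiction.
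\hfill$\Box$

\section{Regularization after $t=t(x_0,d)/2$}

We now prove Theorem~\ref{main}. Return to the rescaled solution of section 3, and apply Proposition~\ref{flat} with a small dimensional $\e$. This fixes $L_n$ and $d_0$.

\vspace{10pt}

$\circ$ {\it Iteration at a free boundary point}

\vspace{5pt}

Let $|x'|<3$ and $\frac14<t_1\leq1$. By continuity $u(\cdot,t_1)$ has a zero $x_1=(x',F)$ with $|F+V_0t_1|\leq\e$. The function $4u(x_1+x/4,t_1+t/4)$ is $8\e$-flat, with direction $\nu_0=e_n$ and slopes $a_0^\pm$. Put $r_j=\rho^j/4$ and $\e_j=2^{3-j}\e$. For small $\e$ we have $8\e\leq\e_0$ and $16C_2\e\leq\e_0$, where $\e_0$ in these two inequalities is the threshold of Proposition~\ref{improve}. So that proposition can be applied indefinitely.

We obtain unit vectors $\nu_j$ and slopes $a_j^\pm$ on $[t_1-r_j,t_1]$ such that, with $b_j(t)=\int_{t_1}^t(a_j^+-a_j^-)$,
\begin{equation}\label{iter}
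\Big|\frac{u^+}{a_j^+}-\frac{u^-}{a_j^-}-(x-x_1)\cdot\nu_j-b_j(t)\Big|\leq\e_jr_j\quad\hbox{ if }t\leq t_1,\ \ |x-x_1|+2(t_1-t)\leq r_j,
\end{equation}
and
\begin{equation}\label{iter2}
\lambda r_j\leq\e_j^2,\qquad\lambda r_j^2|(\log a_j^\pm)'|\leq\e_j,\qquad|\nu_{j+1}-\nu_j|+|\log(a_{j+1}^\pm/a_j^\pm)|\leq C_2\e_j.
\end{equation}
In particular $\nu_j\to\nu_\infty$ and $a_j^\pm(t_1)\to a_\infty^\pm$, with
\begin{equation}\label{close}
|\nu_\infty-e_n|+|a_\infty^\pm/a_0^\pm-1|\leq C\e.
\end{equation}

\vspace{5pt}

$\circ$ {\it The gradient}

\vspace{5pt}

Let $r_{j+1}/2<r\leq r_j/2$, and consider the cylinder $B_{r/4}(x_1\pm re_n)\times[t_1-\lambda r^2,t_1]$. By \eqref{iter2}, $b_j=O(\e_jr)$ and $a_j^\pm(t)/a_j^\pm(t_1)=1+O(\e_j)$ there. So by \eqref{iter}, in this cylinder $\pm u>0$ and
$$
\Big|\frac{u(x,t)}{a_j^\pm(t_1)}-(x-x_1)\cdot\nu_j\Big|\leq C\e_jr.
$$
The interior gradient estimate for $\lambda\partial_t-\Delta$ gives
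\begin{equation}\label{gradlim}
|Du(x_1\pm re_n,t_1)-a_\infty^\pm\nu_\infty|\leq C\e_ja_0^\pm.
\end{equation}
For $1/8<r\leq4$ the same argument applies with $j=0$, using Proposition~\ref{flat} in place of \eqref{iter}.

In particular $u(\cdot,t_1)$ is positive on the vertical segment of length $4$ above $x_1$, and negative on the one below. So $F=F(x',t_1)$ is uniquely determined, and it is continuous because $u$ is. Its graph coincides with $\Gamma(u)$ in $B_2\times[\frac12,1]$. By \eqref{gradlim}, the continuous functions $Du(x',F(x',t)\pm r,t)$ converge uniformly as $r\to0$. Hence $Du$ is continuous up to the graph from each side, with boundary values $a_\infty^\pm\nu_\infty$. By \eqref{close} and \eqref{gradlim},
\begin{equation}\label{final}
|Du-a_0^\pm e_n|\leq C\e a_0^\pm\quad\hbox{ in }\{\pm u>0\}\cap(B_2\times[\tfrac12,1]).
\end{equation}

\vspace{5pt}

$\circ$ {\it The free boundary and its velocity}

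\vspace{5pt}

For $j\geq i$ we have $|a_j^\pm-a_i^\pm|\leq C\e_i$ on $[t_1-r_j,t_1]$, and $a_i^\pm$ is continuous. Letting $j\to\infty$ and then $i\to\infty$, we see that $\sup_{[t_1-r_j,t_1]}|a_j^\pm-a_\infty^\pm|\to0$. Apply \eqref{iter} to a point $(x,t)$ of the graph with $t\leq t_1$, using the largest admissible $j$. This gives
$$
(x-x_1)\cdot\nu_\infty+(a_\infty^+-a_\infty^-)(t-t_1)=o\big(|x-x_1|+|t-t_1|\big).
$$
So $F$ has a spatial gradient and a left time derivative at each point. They are continuous, since $\nu_\infty$ and $a_\infty^\pm$ depend continuously on the point. Therefore $F$ is $C^1$, and
\begin{equation}\label{final2}
V=a_\infty^+-a_\infty^-=|Du^+|-|Du^-|,\qquad|D'F|+|F_t+V_0|\leq C\e.
\end{equation}
Moreover $|F(0,\frac12)|\leq\frac12+\e<1$, so $\Gamma(u)$ meets $B_1\times\{\frac12\}$.

Undoing the scaling multiplies gradients and velocities by $\lambda/d=\max(A^+,A^-)$, and turns $a_0^\pm$ into $A^\pm$. With $C\e\leq1/10$ we obtain the statements on the graph, and \eqref{grad}. Part (b) is immediate. If $A^+\geq2A^-$, then
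$$
\tfrac7{20}A^+\leq\tfrac9{10}A^+-\tfrac{11}{10}A^-\leq V\leq\tfrac{11}{10}A^+,
$$
and symmetrically if $A^-\geq2A^+$. This gives (a), and Theorem~\ref{main} is proved.
\hfill$\Box$

\section{General case: initial data that are not star-shaped}

Conditions (I-a)--(I-d) were used only to obtain \eqref{local} with $L$ small, and $\e$ in section 5 may be as small as we wish. By \eqref{final} and \eqref{final2}, we have therefore proved the following local statement (compare section 6 of \cite{ck2}).

\begin{theorem}
Let $0<\delta\leq1/10$, and let $u$ satisfy \eqref{local} with $L\leq L(n,\delta)$. Put $x_0=0$ and $e_0=-e_n$. There is $d_0>0$, depending only on $\delta$ and the data, such that the conclusions of Theorem~\ref{main} hold for $d\leq d_0$. Moreover
$$
|Du-A^\pm e_n|\leq\delta A^\pm\quad\hbox{ in }Q\cap\{\pm u>0\}.
$$
\end{theorem}

\end{document}
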